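# A short proof of automatic continuity for homeomorphism groups of compact surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosendal proved that every homomorphism from the homeomorphism group of a compact surface to a separable topological group is continuous. Later proofs shortened his argument by quoting the Edwards–Kirby deformation theorem. We give a short proof that needs neither that theorem nor Rosendal's quantitative annulus theorem. Its only substantial inputs are the triangulation theorem, the Schoenflies theorem and the Baire category theorem.

## 1. Introduction

Throughout, $M$ is a compact 2-manifold. It may have boundary, and it need not be connected or orientable. The group $G=\operatorname{Homeo}(M)$ has the compact-open topology, which makes it a completely metrizable topological group.

**Theorem.** *Every homomorphism from $G$ to a separable topological group is continuous.*

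### Previous proofs

The theorem is due to Rosendal [9], following the case of the circle by Rosendal and Solecki [10]. Mann [5] proved it for compact manifolds of every dimension, with or without boundary. Rosendal and Suarez [11, §5] gave a streamlined proof for closed manifolds. These last two proofs are the simplest that I know of.

The proofs have two parts. The *geometric* part, called fragmentation, writes each homeomorphism near the identity as a bounded product of homeomorphisms, each supported in a disjoint union of small discs. Rosendal does this by proving a quantitative annulus theorem, making a metrically controlled correction on the triangles of a triangulation, and then treating bands across the edges and neighbourhoods of the vertices. Both [5] and [11] instead quote Edwards and Kirby [2], whose proof uses the torus trick. Fragmentation in low dimensions goes back to Fisher [3]; see also Hamstrom and Dyer [4].

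The *algebraic* part shows that the factors have images near the identity. In [9], [5] and [6] it uses two nested diagonal arguments with control on supports, a commutator lemma and Baire category.

### What is new

The contribution of this paper is a simpler proof of each part.

1. **Fragmentation is proved by one splice (§3).** Given $g$ near the identity, we insert one straight segment for each half-edge of a triangulation. This gives an embedding of the 1-skeleton that follows $g$ at the vertices and the identity at the midpoints of the edges. The ordinary Schoenflies theorem then factors $g$ into three pieces. No extension has to be close to the identity or to depend continuously on $g$, so no controlled extension theorem is needed.

2. **One diagonal argument suffices, with no control on supports (§4).** The second one is replaced by the pigeonhole principle in the one-parameter group $r\mapsto r^\lambda$. The contraction found in this way is also the shift needed for the commutator trick.

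Both parts take place in barycentric stars. These come in three disjoint families, so no covering lemma is needed, and they handle the boundary at the same time. Section 3 is special to dimension two, and we do not reprove Mann's theorem in higher dimensions.

The two-part strategy, the diagonal argument and the use of Baire category to shrink supports come from [9, 10, 5]. Pigeonhole arguments are used in [10] and [6] to find conjugating elements. The infinite-repetition commutator trick goes back to Anderson [1].

### Classical facts used

Besides the Baire category theorem and the fact that a disc does not retract onto its boundary, we use the following two results (see [7, 8]). Both are also used in [9].

* **Triangulation (Radó).** $M$ is homeomorphic to a finite simplicial complex. In any triangulation of $M$, the link of a vertex is a circle, or an arc if the vertex lies in $\partial M$.
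* **Jordan–Schoenflies.** A Jordan curve $J\subset\mathbb C$ has exactly one bounded complementary component $\Omega$, and the frontier of $\Omega$ is $J$. Every homeomorphism from the boundary of a closed disc onto $J$ extends to a homeomorphism from the disc onto $\Omega\cup J$.

## 2. Notation

Realize $M$ as a finite simplicial complex in a Euclidean space. All triangulations below are linear subdivisions of this complex. For $f\in G$, put $\|f\|=\max_x|f(x)-x|=\|f^{-1}\|$, and let $\operatorname{supp}f$ be the closure of the set of points moved by $f$. For an open set $A\subset M$, let $G(A)$ be the group of homeomorphisms that are the identity outside $A$.

Let $K$ be a triangulation. If $p$ is the barycentre of an $i$-simplex of $K$, let $O_p$ be its open star in the barycentric subdivision. We call $O_p$ a *star of type $i$*. Distinct stars of the same type are disjoint, and the stars of type 2 are the open triangles of $K$. By subdividing $K$, we can make all stars as small as we like.

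Let $U_i(K)$ be the union of the stars of type $i$, so that
$$M=U_0(K)\cup U_1(K)\cup U_2(K).$$
Let $G_i(K)$ be the group of those elements of $G(U_i(K))$ that map each star of type $i$ onto itself.

The closed star $\overline{O_p}$ is the cone from $p$ over a circle or an arc. We identify it, as a cone, with the closed unit disc $D\subset\mathbb C$, or with the upper half-disc $D^+=D\cap\{\operatorname{Im}z\ge0\}$ if $p\in\partial M$. Then $p=0$, and $O_p$ is the part where $|z|<1$. In the half-disc case, $O_p\cap\partial M=(-1,1)$.

## 3. Fragmentation

We begin with a standard consequence of the Schoenflies theorem.

**Lemma 1.** *Let $S\subset D$ be a union of finitely many radii, at least two. Let $\varphi:S\to D$ be an embedding that fixes their outer endpoints and sends all other points into the open disc. Then $\varphi$ extends to a homeomorphism of $D$ that is the identity on $\partial D$.*

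*If moreover $[-1,1]\subset S\subset D^+$ and $\varphi([-1,1])=[-1,1]$, then the extension preserves $D^+$.*

*Proof.* Extend $\varphi$ by the identity to a continuous injection of $X=S\cup\{|z|\ge1\}$ into $\mathbb C$. The radii cut $D$ into closed sectors $\Delta_j$. Let $\Omega_j$ be the inside of the Jordan curve $\varphi(\partial\Delta_j)$.

The set $\varphi(X\setminus\partial\Delta_j)$ is connected, unbounded and disjoint from this curve, so it misses $\Omega_j$. Thus $\Omega_j$ misses $\varphi(X)$ and has its frontier in $\varphi(X)$. It is therefore a component of $\mathbb C\setminus\varphi(X)$. The $\Omega_j$ have different frontiers, so they are pairwise disjoint.

By Schoenflies, extend each $\varphi|_{\partial\Delta_j}$ to a homeomorphism $\Delta_j\to\overline{\Omega_j}$. Together these maps form a continuous injection $D\to D$ that is the identity on $\partial D$. It is onto because $D$ does not retract onto $\partial D$, so it is a homeomorphism.

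Under the additional hypothesis, the lower half-disc is one of the sectors, and $\varphi$ preserves its boundary. Hence the extension preserves both half-discs. ∎

**Proposition 2.** *For every triangulation $K$, the set $G_0(K)\,G_2(K)\,G_1(K)$ is a neighbourhood of the identity in $G$.*

*Proof.* The 1-skeleton $\Gamma$ of $K$ is a union of *half-edges* $I=[v,m]$, where $v$ is an endpoint and $m$ is the midpoint of an edge. Note that $I\setminus\{m\}\subset O_v$ and $I\setminus\{v\}\subset O_m$. Cut each half-edge into closed thirds
$$I_0=[v,x],\qquad I_1=[x,y],\qquad I_2=[y,m].$$

Let $g\in G$ with $\|g\|$ small. Then $g(x)$ lies in a triangle of $K$ containing $I$, so the straight segment $\sigma_I=[g(x),y]$ lies in $M$. If $I\subset\partial M$, then $g(x)\in I$, since $g$ preserves $\partial M$, and so $\sigma_I\subset\partial M$.

Call $g(I_0)$, $\sigma_I$, $I_2$ the *replacements* of $I_0$, $I_1$, $I_2$. Each lies within distance $\|g\|$ of the third that it replaces. There are finitely many thirds and they are compact, so the following hold whenever $\|g\|$ is small enough:

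* **(a)** Disjoint thirds, of the same half-edge or of different ones, have disjoint replacements.
* **(b)** For every $I=[v,m]$, we have $g(I_0)\cup\sigma_I\subset O_v$ and $g^{-1}(\sigma_I\cup I_2)\subset O_m$.

*The splice.* By (a), $g(I_0)$ and $I_2$ are disjoint. Travel along $\sigma_I$ from $g(x)$ to $y$. Let $g(x')$ be the last point that lies in $g(I_0)$, and let $y'$ be the first point after it that lies in $I_2$. Define $\varphi$ on $I$ by
$$
\varphi=\begin{cases}
g&\text{on }[v,x'],\\
\text{the affine map onto }[g(x'),y']&\text{on }[x',y'],\\
\mathrm{id}&\text{on }[y',m].
\end{cases}
$$
By the choice of $x'$ and $y'$, this embeds $I$ in $g(I_0)\cup\sigma_I\cup I_2$.

Let $I\ne J$ be half-edges. By (a), their images can meet only in $g(I_0)\cap g(J_0)$ or in $I_2\cap J_2$, that is, at the image of a common endpoint. So we have defined an embedding $\varphi:\Gamma\to M$.

*The factorization.* Put $\psi=g^{-1}\varphi$. By (b) and injectivity, every half-edge $I=[v,m]$ satisfies
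$$
\varphi(m)=m,\quad \varphi(I\setminus\{m\})\subset O_v,
\qquad\text{and}\qquad
\psi(v)=v,\quad \psi(I\setminus\{v\})\subset O_m .
$$
A closed star of type 0 or 1 meets $\Gamma$ in at least two radii, namely the half-edges ending at its centre. So Lemma 1 applies to $\varphi$ in each closed star of type 0, and to $\psi$ in each closed star of type 1. For a half-disc we use the second part of the lemma. Its hypothesis holds because $\varphi$ and $\psi$ send $\partial M$ into $\partial M$, so the relevant map sends $[-1,1]$ into itself and fixes $\pm1$.

The extensions are the identity on the frontiers of the stars. They therefore glue to give
$$a\in G_0(K)\ \text{ with }a|_\Gamma=\varphi,\qquad b\in G_1(K)\ \text{ with }b|_\Gamma=g^{-1}\varphi .$$
Now $c=a^{-1}gb$ fixes $\Gamma$ pointwise, so it permutes the open triangles. A triangle is determined by its vertices, so $c\in G_2(K)$. Finally, $g=acb^{-1}$. ∎

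**Corollary 3.** *Let $E_0,E_1,E_2$ be open sets covering $M$. Every $g$ close enough to the identity is a product of nine homeomorphisms, each with support in some $E_j$.*

*Proof.* Using a Lebesgue number, choose a triangulation $L$ so fine that each closed star lies in some $E_j$. An element of $G_i(L)$ is the commuting product of its restrictions to the stars of type $i$, each extended by the identity. Grouping these according to $j$ writes it as a product of three elements, with supports in $E_0$, $E_1$ and $E_2$. Now apply Proposition 2 to $L$. ∎

## 4. Homeomorphisms supported in small stars

In this section, $W=W^{-1}$ and $P_1,P_2,\dots$ are subsets of $G$ such that
$$G=\bigcup_{n\ge1}P_n,\qquad P_n^{-1}P_n\subset W\quad\text{for all }n. \tag{1}$$
By the Baire category theorem, some $\overline{P_n}$ has nonempty interior. Hence $\overline W\supset\overline{P_n}^{\,-1}\,\overline{P_n}$ is a neighbourhood of the identity. Fix $\varepsilon>0$ such that
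$$\|h\|<\varepsilon\ \Longrightarrow\ h\in\overline W. \tag{2}$$

**Proposition 4.** *Let $K$ be a triangulation whose stars have diameter less than $\varepsilon$, and let $U=U_i(K)$ for some $i$. Then every $f\in G$ with $\operatorname{supp}f\subset U$ lies in $W^6$.*

*Proof.* We work in all stars of type $i$ at once. A formula in the coordinate $z$ of §2 defines a set or a map in each of them. All discs and radial maps below have real centres, so they also make sense in half-discs.

We use infinite products twice. Suppose that $A_n\subset U$ are disjoint open sets whose intersections with each of these stars have diameters tending to 0, and let $f_n\in G(A_n)$. Let $\prod f_n$ be the bijection that equals $f_n$ on $A_n$ and is the identity elsewhere. For large $n$, the map $f_n$ fixes a point in each component of $U$, and so preserves each component. Hence $\|f_n\|\to0$, and $\prod f_n$ is the uniform limit of the finite products. Since $M$ is compact, it is a homeomorphism.

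*Step 1: the diagonal argument.* The sets
$$B_n=\{|z-2^{-n}|<2^{-n-2}\}\subset U\qquad(n\ge1)$$
are disjoint. For some $n$, every element of $G(B_n)$ agrees on $B_n$ with an element of $P_n$. Otherwise we could choose a counterexample $f_n$ for each $n$, and $\prod f_n$ would lie in no $P_n$.

Fix such an $n$ and put $B=B_n$. Given $F\in G(B)$, choose $w_0,w_1\in P_n$ that agree on $B$ with $\mathrm{id}$ and $F$ respectively. Then $w=w_0^{-1}w_1\in W$ agrees with $F$ on $B$. So $F^{-1}w$ is the identity on $B$, and therefore commutes with every element of $G(B)$. Consequently
$$FtF^{-1}=wtw^{-1}\in WtW\qquad\text{for all }F,t\in G(B). \tag{3}$$

*Step 2: a contraction in $W$.* In the coordinate $\zeta=2^{n+2}(z-2^{-n})$, we have $B=\{|\zeta|<1\}$. For $\lambda>0$, define $t_\lambda\in G(B)$ in this coordinate by
$$t_\lambda(re^{i\theta})=r^\lambda e^{i\theta}\qquad(0\le r<1).$$
Then $t_\lambda t_\mu=t_{\lambda\mu}$. Two of these uncountably many maps lie in the same set $P_k$. By (1), there is therefore a $\lambda>1$ with $t:=t_\lambda\in W$.

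Put $A=\{2^{-\lambda}<|\zeta|<2^{-1}\}$. The sets $t^k(A)$, $k\ge0$, are disjoint and shrink to one point in each star. For $q\in G(A)$, we can thus form
$$F=\prod_{k\ge0}t^kqt^{-k}\in G(B).$$
It satisfies $F=q\cdot tFt^{-1}$, so (3) gives $q=(FtF^{-1})t^{-1}\in W^4$. We have shown that
$$G(A)\subset W^4. \tag{4}$$

*Step 3: moving the support into $A$.* Choose a real value $\alpha$ taken by $z$ on $A$. For $k\ge 1$, define $h_k\in G_i(K)$ in the coordinate $z$ by
$$\alpha+s(\omega-\alpha)\ \longmapsto\ \alpha+s^k(\omega-\alpha)\qquad(|\omega|=1,\ 0\le s\le1).$$
Since $\operatorname{supp}f$ is a compact subset of $U$, we have $h_k(\operatorname{supp}f)\subset A$ for large $k$. Also $\|h_k\|<\varepsilon$, so $h_k\in\overline W$ by (2).

The open set $\{u\in G: u(\operatorname{supp}f)\subset A\}$ therefore contains some $u\in W$. By (4), $ufu^{-1}\in G(A)\subset W^4$. Hence $f\in W^6$. ∎

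## 5. Proof of the theorem

Let $\pi:G\to H$ be a homomorphism to a separable topological group, and let $N$ be a neighbourhood of the identity in $H$. Choose a symmetric open neighbourhood $V$ of the identity with $V^{108}\subset N$. If $(\eta_n)$ is a dense sequence in $H$, then the sets $\eta_nV$ cover $H$. So
$$P_n=\pi^{-1}(\eta_nV),\qquad W=\pi^{-1}(V^2)$$
satisfy (1).

Take $\varepsilon$ as in (2), and a triangulation $K$ whose stars have diameter less than $\varepsilon$. By Corollary 3, every $g$ close enough to the identity is a product of nine elements, each with support in one of $U_0(K)$, $U_1(K)$, $U_2(K)$. By Proposition 4, each of these elements lies in $W^6$. Thus $g\in W^{54}$, and $\pi(g)\in V^{108}\subset N$.

So $\pi$ is continuous at the identity, and hence everywhere. ∎

**Remark.** The proof also gives the *Steinhaus property* established in [9]. Suppose that $Q\subset G$ is symmetric and $G=\bigcup_n g_nQ$. Then $P_n=g_nQ$ and $W=Q^2$ satisfy (1), so $Q^{108}$ is a neighbourhood of the identity. In Corollary 3, the factors within each triple commute. Ordering their supports as $E_0E_1E_2\cdot E_2E_1E_0\cdot E_0E_1E_2$ and merging neighbours leaves seven factors. This lowers the exponent to $84$ for every compact surface; the exponent in [9] is $92$.
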